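\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Polarity and second moments of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg conjectured that ellipsoids maximize the mean of $\langle x,y\rangle^2$ over the product of a centrally symmetric convex body and its polar. Klartag disproved this, and left open the case of bodies with the symmetries of the cube. We show that the conjecture fails for these bodies too, and that the conjectured bound is asymptotically too small by a factor of exactly $32/27$.
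\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $K\subset\R^n$ be a convex body with $K=-K$, and let $K^\circ$ be its polar. The number
\[
\phi(K):=\frac1{\vol(K)\vol(K^\circ)}\int_K\int_{K^\circ}\langle x,y\rangle^2\,dy\,dx
\]
is a linear invariant of $K$. In \cite[Conjecture 5.1]{Ku08}, Kuperberg proposed the inequality
\begin{equation}\label{eq:Ku}
\phi(K)\leq \frac n{(n+2)^2},
\end{equation}
whose right hand side is the value of $\phi$ at the Euclidean ball $B_2^n$. Alonso-Guti\'errez \cite{AG08} proved \eqref{eq:Ku} for the unit balls $B_p^n$ of $\ell_p^n$, $1\leq p\leq\infty$. Kuperberg showed that $B_2^n$ is a local maximizer among bodies with $C^2$ boundary (see \cite[\S1]{Kl18}).

Klartag \cite[Proposition 1.5]{Kl18} disproved \eqref{eq:Ku} in high dimension, by constructing unconditional bodies for which $\phi$ stays bounded away from zero. His examples have a distinguished coordinate axis. He then raised the possibility that \eqref{eq:Ku} holds when $K$ is \emph{$1$-symmetric}, that is, invariant under all permutations and sign changes of the coordinates.

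This class contains the balls $B_p^n$, and on it $\phi$ has the conjectured order of magnitude. Indeed, $n\,\phi(K)$ is bounded by an absolute constant, by the Blaschke--Santal\'o inequality and the boundedness of the isotropic constants of unconditional bodies (see \cite{BN03}). Inequality \eqref{eq:Ku} predicts that $n\,\phi(K)<1$.

\subsection{}
We answer Klartag's question in the negative, and find the correct constant. Set
\[
\kappa_n:=\sup\{\,n\,\phi(K)\;;\;K\subset\R^n\text{ a $1$-symmetric convex body}\,\}.
\]

\begin{theorem}\label{thm:main}
One has $\lim_{n\to\infty}\kappa_n=32/27$. More precisely,
\begin{itemize}
\item[(i)] there is an absolute constant $C$ such that, for $n\geq2$,
\[
\frac{32}{27}-C\sqrt{\frac{\log n}n}\leq\kappa_n\leq\frac{32}{27}+C\,\frac{\log n}n;
\]
\item[(ii)] for every $n\geq20000$ one has $\kappa_n>1.04$, so that \eqref{eq:Ku} fails for some $1$-symmetric body.
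\end{itemize}
\end{theorem}

The proof rests on the \emph{profile} $a(K)$, which is the mean of the decreasing rearrangement of a random point of $K$. The rearrangement concentrates near its mean, so that $n\,\phi(K)$ is close to $|a(K)|^2|a(K^\circ)|^2$.

Polarity gives $\langle a(K),a(K^\circ)\rangle\leq1$. By removing at most half of the volume of $K$, one can make this inequality almost an equality: the profile of $K$ hardly moves, and that of $K^\circ$ is dilated. Thus $\kappa_n$ is governed by the largest possible \emph{angle} between $a(K)$ and $a(K^\circ)$. We prove that, in each dimension, this angle is largest for the cube and the cross-polytope (Proposition~\ref{pro:angle}). The square of its cosine tends to $27/32$.

The idea of enlarging the polar by a truncation which costs little volume already occurs in Klartag's counterexample. The concentration estimate uses a weighted Poincar\'e inequality, also due to Klartag \cite{Kl13}.

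\subsection{}
The same method excludes two other restricted forms of \eqref{eq:Ku}. First, the local maximality of the ball does not extend to any Banach--Mazur neighborhood whose size is independent of the dimension.

\begin{theorem}\label{thm:ball}
There are numbers $t_n\to1$ and $1$-symmetric convex bodies $K_n\subset\R^n$ such that, for all large $n$,
\[
t_n^{-1}B_2^n\subset K_n\subset t_nB_2^n\quad\text{and}\quad n\,\phi(K_n)>1.
\]
\end{theorem}

Next, consider the space $M_n(\R)$ of real $n\times n$ matrices, which has dimension $n^2$. A norm on it is called unitarily invariant if it is preserved by left and right multiplication by orthogonal matrices.

\begin{theorem}\label{thm:mat}
For all large $n$, there is a unitarily invariant norm on $M_n(\R)$ whose unit ball $K$ satisfies $n^2\phi(K)>1.05$.
\end{theorem}

We do not determine the optimal constant for matrices, nor the least dimension in which \eqref{eq:Ku} fails.

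\subsection{}
Section~\ref{se:prof} defines profiles and describes the truncation, for vectors and matrices at once. Section~\ref{se:rev} collects the classical inequalities that we need. In Section~\ref{se:sym} we study the profiles of $1$-symmetric bodies, and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:ball} and~\ref{thm:mat} are proved in Sections~\ref{se:ball} and~\ref{se:mat}.

\section{Profiles and truncation}\label{se:prof}

We attach here a vector to each invariant convex body, and we compare $\phi$ with the angle between the vectors attached to a body and to its polar.

\medskip
Throughout, a convex body is a compact convex set with non-empty interior. We write $|\cdot|$ for the Euclidean norm, and $\E_K$ for the mean with respect to the uniform probability measure on $K$. For non-zero vectors $u$ and $v$, we denote by $\angle(u,v)$ their angle, and by $\cos(u,v)$ its cosine.

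\subsection{Invariant bodies}
Consider a Euclidean space $V$ of dimension $N$, with a group $G$ of isometries, of one of the following two kinds.
\begin{itemize}
\item[(a)] $V=\R^n$, $N=n$, and $G$ is the group of signed permutations.
\item[(b)] $V=M_n(\R)$ with the Hilbert--Schmidt scalar product, $N=n^2$, and $G=O(n)\times O(n)$ acts by left and right multiplication.
\end{itemize}
An \emph{invariant body} is a $G$-invariant convex body in $V$. It is centrally symmetric, and its polar is again an invariant body. Set
\[
W:=\{t\in\R^n\;;\;t_1\geq\dots\geq t_n\geq0\}.
\]
In case (b), identify $\R^n$ with the space of diagonal matrices. The orbit of $x\in V$ meets $W$ in a single point $x^*$, which depends continuously on $x$. Its entries are the absolute values of the coordinates of $x$ in case (a), and the singular values of $x$ in case (b). One has
\begin{equation}\label{eq:rearr}
|x^*|=|x|,\qquad\langle x,y\rangle\leq\langle x^*,y^*\rangle,
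\end{equation}
by the rearrangement inequality and by von Neumann's trace inequality, respectively.

\begin{lemma}\label{lem:schur}
For an invariant body $K$, one has
\[
N\phi(K)=\E_K|x|^2\cdot\E_{K^\circ}|y|^2.
\]
\end{lemma}

\begin{proof}
The number $\phi(K)$ is the trace of the product of the covariance operators of $K$ and $K^\circ$. These are symmetric and commute with the irreducible action of $G$. Hence they are the scalars $N^{-1}\E_K|x|^2$ and $N^{-1}\E_{K^\circ}|y|^2$.
\end{proof}

\subsection{Profiles}

\begin{definition}
The \emph{profile} of an invariant body $K$ is the vector $a(K):=\E_K(x^*)\in W$. We define $\delta(K)\geq0$ by
\[
\E_K|x^*-a(K)|^2=\delta(K)^2\,|a(K)|^2.
\]
\end{definition}

All entries of $a(K)$ are positive, and one has
\begin{equation}\label{eq:pyth}
\E_K|x|^2=\bigl(1+\delta(K)^2\bigr)|a(K)|^2.
\end{equation}

\begin{lemma}\label{lem:upper}
For an invariant body $K$, one has
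\[
N\phi(K)\leq\frac{\bigl(1+\delta(K)^2\bigr)\bigl(1+\delta(K^\circ)^2\bigr)}{\cos^2\bigl(a(K),a(K^\circ)\bigr)}.
\]
\end{lemma}

\begin{proof}
For $x\in K$ and $y\in K^\circ$ one has $x^*\in K$ and $y^*\in K^\circ$, so that $\langle x^*,y^*\rangle\leq1$. Taking means, we get $0<\langle a(K),a(K^\circ)\rangle\leq1$. We conclude by Lemma~\ref{lem:schur} and \eqref{eq:pyth}.
\end{proof}

\subsection{Truncation}
When $\delta$ is small, the above bound is almost attained after passing to a subset.

\begin{proposition}\label{pro:trunc}
Let $L$ be an invariant body, and set
\[
a:=a(L),\quad b:=a(L^\circ),\quad\eps:=\sqrt2\,\delta(L),\quad\eps':=\sqrt2\,\delta(L^\circ).
\]
Assume $\eps,\eps'<1$, and let $c\geq\cos(a,b)$. Then there is an invariant body $K$ such that
\begin{itemize}
\item[(i)] $\min(1,c|a||b|)\,L\subset K\subset L$ and $\vol(K)\geq\frac12\vol(L)$,
\item[(ii)] $\displaystyle N\phi(K)\geq\left(\frac{(1-\eps)(1-\eps')}{c+\eps+\eps'+\eps\eps'}\right)^2$.
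\end{itemize}
\end{proposition}

\begin{proof}
Set $s:=(c+\eps+\eps'+\eps\eps')|a||b|$. Then (ii) reads
\begin{equation}\label{eq:goal}
N\phi(K)\geq s^{-2}(1-\eps)^2|a|^2\,(1-\eps')^2|b|^2.
\end{equation}
If $s\geq1$, we can take $K=L$, by Lemma~\ref{lem:schur} and \eqref{eq:pyth}. Let us assume $s<1$.

\smallskip\noindent(i)
Consider the compact $G$-invariant sets
\[
A:=\{x\in L\;;\;|x^*-a|\leq\eps|a|\},\qquad
B:=\{y\in L^\circ\;;\;|y^*-b|\leq\eps'|b|\}.
\]
Markov's inequality gives $\vol(A)\geq\frac12\vol(L)$ and $\vol(B)\geq\frac12\vol(L^\circ)$. Hence the invariant body
\[
K:=\conv(A\cup sL)
\]
satisfies (i).

\smallskip\noindent(ii)
For $x\in A$ and $y\in B$, it follows from \eqref{eq:rearr} that
\[
\langle x,y\rangle\leq\langle x^*,y^*\rangle
\leq\langle a,b\rangle+(\eps+\eps'+\eps\eps')|a||b|\leq s.
\]
On the other hand, by the definition of $K$,
\[
sK^\circ=\{y\in L^\circ\;;\;\langle x,y\rangle\leq s\text{ for all }x\in A\}.
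\]
Thus $B\subset sK^\circ\subset L^\circ$. Applying Sublemma~\ref{sub:half} to $K\subset L$ and to $sK^\circ\subset L^\circ$, we obtain
\[
\E_K|x|^2\geq(1-\eps)^2|a|^2,\qquad s^2\,\E_{K^\circ}|y|^2\geq(1-\eps')^2|b|^2.
\]
By Lemma~\ref{lem:schur}, this gives \eqref{eq:goal}.
\end{proof}

\begin{sublemma}\label{sub:half}
Let $M\subset L$ be invariant bodies with $\vol(M)\geq\frac12\vol(L)$. Then
\[
\bigl(\E_M|x|^2\bigr)^{1/2}\geq\bigl(1-\sqrt2\,\delta(L)\bigr)|a(L)|.
\]
\end{sublemma}

\begin{proof}
Set $a:=a(L)$. One has
\[
\E_M|x^*-a|^2\leq2\,\E_L|x^*-a|^2=2\,\delta(L)^2|a|^2.
\]
Since $|x|=|x^*|$, the claim follows from the triangle inequality in $L^2$.
\end{proof}

\section{Review on majorization and log-concavity}\label{se:rev}

We state here three classical facts, in the form in which they will be used.

\subsection{Majorization}\label{sse:maj}
Let $x,x'\in W$. Assume that
\[
x'_1+\dots+x'_k\leq x_1+\dots+x_k\quad\text{for }1\leq k\leq n,
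\]
with equality for $k=n$. Then $x'$ is a convex combination of the vectors obtained by permuting the entries of $x$ (see \cite[Chapter 2]{MOA11}).

\subsection{Moments}
A non-negative random variable $\xi$ with log-concave density satisfies
\begin{equation}\label{eq:mom}
\E\,\xi^2\leq2(\E\,\xi)^2
\end{equation}
(see \cite{KPB61}). By the Brunn--Minkowski inequality, this applies to a non-zero linear form which is non-negative on a convex body, endowed with its uniform measure.

\subsection{The Brascamp--Lieb inequality}
Let $U\subset\R^n$ be a bounded convex open set, and let $\Phi$ be a smooth function on $U$ with positive definite Hessian $\Phi''$. Let $\mu$ be the probability measure on $U$ with density proportional to $e^{-\Phi}$. Then, for every polynomial $f$,
\begin{equation}\label{eq:BL}
\Var_\mu(f)\leq\int_U\bigl\langle(\Phi'')^{-1}\nabla f,\nabla f\bigr\rangle\,d\mu.
\end{equation}
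This is due to Brascamp and Lieb \cite[Theorem 4.1]{BL76}. For smooth convex domains see also \cite{KM17}. The case of a general $U$ follows by exhaustion.

\section{Bodies with the symmetries of the cube}\label{se:sym}

In this section we are in case (a), so that the invariant bodies are the $1$-symmetric ones. We show that each profile lies, for a suitable order, between those of the cube and of the cross-polytope, and we deduce Theorem~\ref{thm:main}. We write $H_n:=1+\frac12+\dots+\frac1n$.

\subsection{Gaps}

\begin{notation}
For $x\in W$, set $g_i:=x_i-x_{i+1}$ for $1\leq i\leq n$, where $x_{n+1}:=0$. The linear map $x\mapsto g$ identifies $W$ with $\R^n_{\geq0}$, and $x_k=g_k+\dots+g_n$. For a $1$-symmetric body $K$, denote by $C_K\subset\R^n_{\geq0}$ the image of $K\cap W$, and by $\gamma(K)$ the barycenter of the convex body $C_K$.
\end{notation}

The images of $W$ under $G$ tile $\R^n$. Hence, if $x$ is uniformly distributed in $K$, then $x^*$ is uniformly distributed in $K\cap W$, and its gap vector $g$ is uniformly distributed in $C_K$. In particular,
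\begin{equation}\label{eq:agamma}
a_k(K)=\gamma_k(K)+\dots+\gamma_n(K).
\end{equation}
A point of $K$ stays in $K$ when the absolute values of its coordinates are decreased. It follows that
\begin{equation}\label{eq:down}
g\in C_K\text{ and }0\leq g'_i\leq g_i\text{ for all }i\quad\Longrightarrow\quad g'\in C_K.
\end{equation}

The next lemma is a counterpart, for convex bodies, of classical properties of the spacings of independent samples (compare \cite{BP66}).

\begin{lemma}\label{lem:gaps}
Let $K$ be a $1$-symmetric body, and $\gamma=\gamma(K)$. For $1\leq i<n$ one has
\begin{itemize}
\item[(i)] $\gamma_{i+1}\leq\gamma_i$,
\item[(ii)] $i\,\gamma_i\leq(i+1)\,\gamma_{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in K\cap W$ have gap vector $g$. Denote by $e_1,\dots,e_n$ the standard basis. In both cases, we check the hypothesis of Sublemma~\ref{sub:transfer}.

\smallskip\noindent(i)
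For $0\leq t\leq g_{i+1}$, the point of $W$ with gap vector $g-te_{i+1}+te_i$ is $x-te_{i+1}$. It belongs to $K$, since $0\leq x_{i+1}-t\leq x_{i+1}$.

\smallskip\noindent(ii)
For $0\leq t\leq i\,g_i$, let $x'\in W$ be the point with gap vector
\[
g-\frac ti\,e_i+\frac t{i+1}\,e_{i+1}.
\]
One has
\[
\sum_{j\leq k}x_j-\sum_{j\leq k}x'_j
=t\left(\frac{\min(k,i)}i-\frac{\min(k,i+1)}{i+1}\right).
\]
This is non-negative for all $k$, and vanishes for $k=n$. Hence $x'\in K$, by \S\ref{sse:maj}.
\end{proof}

\begin{sublemma}\label{sub:transfer}
Let $C\subset\R^n_{\geq0}$ be a convex body, let $i\neq j$, and let $\alpha,\beta>0$. Assume that
\[
g-\frac t\alpha\,e_i+\frac t\beta\,e_j\in C\quad\text{for all }g\in C\text{ and }0\leq t\leq\alpha g_i.
\]
Then $\alpha\,\E_C(g_i)\leq\beta\,\E_C(g_j)$.
\end{sublemma}

\begin{proof}
Let $I$ be a non-empty intersection of $C$ with a line of direction $e_j/\beta-e_i/\alpha$. On $I$, the function $\alpha g_i+\beta g_j$ has a constant value $m$. By the hypothesis, $\alpha g_i$ maps $I$ onto an interval $[0,m']$. One has $m'\leq m$, since $g_j\geq0$. The mean of $\alpha g_i-\beta g_j=2\alpha g_i-m$ on $I$ is thus $m'-m\leq0$. We conclude by Fubini's theorem.
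\end{proof}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
For every $1$-symmetric body $K\subset\R^n$, one has
\[
\delta(K)^2\leq24H_n/n.
\]
\end{lemma}

\begin{proof}
Write $C=C_K$ and $\gamma=\gamma(K)$.

\smallskip\noindent(i)
Let us show that
\begin{equation}\label{eq:poinc}
\Var_C(g_k+\dots+g_n)\leq4\sum_{i\geq k}\E_C(g_i^2).
\end{equation}
This is a case of the weighted Poincar\'e inequality of \cite{Kl13}. We recall how it follows from \eqref{eq:BL}.

Consider the set of $s\in\R^n_{\geq0}$ such that $(s_1^2,\dots,s_n^2)\in C$. It is convex, by the convexity of $C$ and of the square function, together with \eqref{eq:down}. Let $U$ be its interior. Under the substitution $g_i=s_i^2$, the uniform measure on $C$ becomes the measure on $U$ with density proportional to $e^{-\Phi}$, where $\Phi(s)=-\sum_i\log s_i$. The matrix $(\Phi'')^{-1}$ is diagonal, with entries $s_i^2$. Applying \eqref{eq:BL} to $f=s_k^2+\dots+s_n^2$, we get \eqref{eq:poinc}.

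\smallskip\noindent(ii)
Summing \eqref{eq:poinc} over $k$, one has
\[
\E_K|x^*-a(K)|^2\leq4\sum_{i=1}^ni\,\E_C(g_i^2)
\underset{(*)}\leq8\sum_{i=1}^n\frac{(i\gamma_i)^2}i
\underset{(**)}\leq8n^2\gamma_n^2H_n,
\]
where $(*)$ uses \eqref{eq:mom}, and $(**)$ uses Lemma~\ref{lem:gaps}~(ii). By Lemma~\ref{lem:gaps}~(i) and \eqref{eq:agamma}, one has $a_k(K)\geq(n+1-k)\gamma_n$. Hence $|a(K)|^2\geq n^3\gamma_n^2/3$, and the lemma follows.
\end{proof}

\subsection{The cube and the cross-polytope}
Consider the polar pair $B_\infty^n=[-1,1]^n$ and $B_1^n$, and set
\[
u:=a(B_\infty^n),\qquad v:=a(B_1^n),\qquad c_n:=\cos(u,v).
\]
The corresponding bodies of gaps are the simplices of $\R^n_{\geq0}$ defined by $\sum g_i\leq1$ and by $\sum i\,g_i\leq1$. Therefore
\begin{equation}\label{eq:gammaext}
\gamma_i(B_\infty^n)=\frac1{n+1},\qquad\gamma_i(B_1^n)=\frac1{(n+1)\,i}.
\end{equation}

\begin{lemma}\label{lem:ext}
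One has
\begin{itemize}
\item[(i)] $\displaystyle c_n^2=\frac{3n(3n+1)^2}{8(n+1)(2n+1)(2n-H_n)}\leq\frac{27}{32}\cdot\frac{2n}{2n-H_n}$,
\item[(ii)] $\displaystyle\delta(B_\infty^n)^2=\frac1{2n+1}$ and $\displaystyle\delta(B_1^n)^2\leq\frac{H_n}{2n-H_n}$.
\end{itemize}
In particular, $c_n^2=27/32+O(H_n/n)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:agamma} and \eqref{eq:gammaext},
\begin{align*}
(n+1)^2|u|^2&=\sum_{k=1}^nk^2=\frac{n(n+1)(2n+1)}6,\\
(n+1)^2|v|^2&=\sum_{i,j=1}^n\frac{\min(i,j)}{ij}=\sum_{m=1}^n\frac{2m-1}m=2n-H_n,\\
(n+1)^2\langle u,v\rangle&=\sum_{i=1}^n\frac1i\sum_{k\leq i}(n+1-k)=\frac{n(3n+1)}4.
\end{align*}
This gives the value of $c_n^2$. The bound follows from the inequality $2(3n+1)^2\leq9(n+1)(2n+1)$.

\smallskip\noindent(ii)
This follows from \eqref{eq:pyth}, the above values of $|u|^2$ and $|v|^2$, and the elementary integrals
\[
\E_{B_\infty^n}|x|^2=\frac n3,\qquad
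\E_{B_1^n}|y|^2=\frac{2n}{(n+1)(n+2)}\leq\frac{2n}{(n+1)^2}.\qedhere
\]
\end{proof}

\subsection{The largest angle}

\begin{notation}
For $x\in\R^n_{>0}$, set $\rho_i(x):=\log(x_i/x_{i+1})$ for $1\leq i<n$. We write $x\preceq y$ if $\rho_i(x)\leq\rho_i(y)$ for all $i$. Equivalently, the ratio $y_k/x_k$ is non-increasing in $k$.
\end{notation}

\begin{lemma}\label{lem:order}
Let $p,q,x,y\in\R^n_{>0}$ satisfy $p\preceq x\preceq q$ and $p\preceq y\preceq q$. Then
\[
\cos(x,y)\geq\cos(p,q).
\]
\end{lemma}

\begin{proof}
(i) Assume first that $x\preceq y$. The sequence $p_k/x_k$ is non-decreasing, and $q_k/x_k$ is non-increasing. Chebyshev's sum inequality with the weights $x_k^2$ gives
\[
\langle p,q\rangle\,|x|^2\leq\langle p,x\rangle\langle x,q\rangle.
\]
Hence $\cos(p,q)\leq\cos(p,x)\cos(x,q)\leq\cos(x,q)$. The same argument, applied to $x\preceq y\preceq q$, gives
\[
\cos(x,q)\leq\cos(x,y)\cos(y,q)\leq\cos(x,y).
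\]

\smallskip\noindent(ii)
In general, define $x',y'\in\R^n_{>0}$ by $x'_n=x_n$, $y'_n=y_n$, and
\[
\rho_i(x')=\min\bigl(\rho_i(x),\rho_i(y)\bigr),\qquad
\rho_i(y')=\max\bigl(\rho_i(x),\rho_i(y)\bigr).
\]
Then $p\preceq x'\preceq y'\preceq q$. By (i), it is enough to show that $\cos(x,y)\geq\cos(x',y')$.

Since $\rho_i(x')+\rho_i(y')=\rho_i(x)+\rho_i(y)$, one has $x'_ky'_k=x_ky_k$ for all $k$. Denote this number by $w_k$. In particular, $\langle x',y'\rangle=\langle x,y\rangle$.

Set $\lambda_k:=\log(y_k/x_k)$ and $\lambda'_k:=\log(y'_k/x'_k)$. For $j<k$,
\[
|\lambda_j-\lambda_k|\leq\sum_{j\leq i<k}|\rho_i(y)-\rho_i(x)|=\lambda'_j-\lambda'_k.
\]
As $y_j^2x_k^2=w_jw_k\,e^{\lambda_j-\lambda_k}$, symmetrizing in $j$ and $k$ we get
\begin{align*}
|x|^2|y|^2&=\sum_{j,k}w_jw_k\cosh(\lambda_j-\lambda_k)\\
&\leq\sum_{j,k}w_jw_k\cosh(\lambda'_j-\lambda'_k)=|x'|^2|y'|^2.\qedhere
\end{align*}
\end{proof}

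\begin{proposition}\label{pro:angle}
For any two $1$-symmetric bodies $K,L\subset\R^n$, one has
\[
\cos\bigl(a(K),a(L)\bigr)\geq c_n,
\]
with equality for $K=B_\infty^n$ and $L=B_1^n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gaps} and \eqref{eq:gammaext}, one has
\[
\gamma(B_\infty^n)\preceq\gamma(K)\preceq\gamma(B_1^n).
\]
Let us check that passing to tail sums preserves $\preceq$. Let $\gamma\preceq\gamma'$, and denote by $r_k$ the quotient of $\gamma'_k+\dots+\gamma'_n$ by $\gamma_k+\dots+\gamma_n$. Then $r_{k+1}$ is a weighted mean of the numbers $\gamma'_i/\gamma_i$ with $i>k$, so that $r_{k+1}\leq\gamma'_k/\gamma_k$. Since $r_k$ is a weighted mean of $r_{k+1}$ and $\gamma'_k/\gamma_k$, we get $r_k\geq r_{k+1}$.

Thus \eqref{eq:agamma} gives $u\preceq a(K)\preceq v$, and similarly $u\preceq a(L)\preceq v$. We conclude by Lemma~\ref{lem:order}.
\end{proof}

\subsection{The extremal constant}

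\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i-a) By Lemma~\ref{lem:upper}, Lemma~\ref{lem:conc} and Proposition~\ref{pro:angle}, one has
\[
\kappa_n\leq c_n^{-2}\left(1+\frac{24H_n}n\right)^2=\frac{32}{27}+O\!\left(\frac{H_n}n\right),
\]
where the equality follows from Lemma~\ref{lem:ext}.

\smallskip\noindent(i-b)
For the lower bound we may assume $n$ large, after increasing $C$. Apply Proposition~\ref{pro:trunc} to $L=B_\infty^n$ and $c=c_n$. It gives
\begin{equation}\label{eq:lower}
\kappa_n\geq\left(\frac{(1-\eps)(1-\eps')}{c_n+\eps+\eps'+\eps\eps'}\right)^2,
\end{equation}
where, by Lemma~\ref{lem:ext}~(ii),
\[
\eps^2\leq\frac1n,\qquad\eps'^{\,2}\leq\frac{2H_n}{2n-H_n}.
\]
The right hand side of \eqref{eq:lower} is $32/27+O\bigl(\sqrt{H_n/n}\bigr)$.

\smallskip\noindent(ii)
The sequence $H_n/n$ is decreasing, and $H_{20000}\leq1+\log20000<11$. Hence $H_n/n<5.5\cdot10^{-4}$ for $n\geq20000$. By Lemma~\ref{lem:ext},
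\[
\eps<0.0071,\qquad\eps'<0.0235,\qquad c_n<0.919.
\]
Thus \eqref{eq:lower} applies, with a numerator larger than $0.969$ and a denominator smaller than $0.95$. We get $\kappa_n>1.02^2>1.04$.
\end{proof}

\begin{remark}
Apply Proposition~\ref{pro:trunc} with $c=1$, and use Lemma~\ref{lem:conc}. It follows that \emph{every} $1$-symmetric body contains a $1$-symmetric body $K$, of at least half its volume, with $n\,\phi(K)\geq1-O\bigl(\sqrt{H_n/n}\bigr)$. Thus, up to truncation, the value of $\phi$ at the Euclidean ball is asymptotically a lower bound.
\end{remark}

\section{Bodies close to the Euclidean ball}\label{se:ball}

We remain in case (a), and truncate $B_p^n$ for an exponent $p$ which tends slowly to $2$. To bound from below the angle between two profiles, we compare their angles with the vector $\one:=(1,\dots,1)$.

\subsection{Profiles of $\ell_p$ balls}
For $\tau>0$, set
\[
m(\tau):=\frac{\Gamma(2\tau)^2}{\Gamma(\tau)\Gamma(3\tau)}.
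\]

\begin{lemma}\label{lem:lp}
\begin{itemize}
\item[(i)] Uniformly for $1/p\in[\frac14,\frac34]$, one has
\[
\cos^2\bigl(a(B_p^n),\one\bigr)=m(1/p)+O(H_n/n).
\]
\item[(ii)] One has $m(\frac12)=2/\pi$ and $m'(\frac12)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $L=B_p^n$ and $\tau=1/p$. One has $\langle a(L),\one\rangle=n\,\E_L|x_1|$. Hence, by \eqref{eq:pyth},
\[
\cos^2\bigl(a(L),\one\bigr)=\bigl(1+\delta(L)^2\bigr)\frac{(\E_L|x_1|)^2}{\E_L(x_1^2)}.
\]
The density of $|x_1|$ is proportional to $(1-t^p)^{(n-1)\tau}$ on $[0,1]$, so that
\[
\E_L|x_1|^r=\frac{\Gamma((r+1)\tau)}{\Gamma(\tau)}\cdot\frac{\Gamma(1+n\tau)}{\Gamma(1+(n+r)\tau)}.
\]
It follows that
\[
\frac{(\E_L|x_1|)^2}{\E_L(x_1^2)}
=m(\tau)\,\frac{\Gamma(1+n\tau)\,\Gamma(1+(n+2)\tau)}{\Gamma(1+(n+1)\tau)^2}.
\]
The last quotient is $1+O(1/n)$, since $(\log\Gamma)''(z)=O(1/z)$ for $z\to+\infty$. We conclude by Lemma~\ref{lem:conc}.

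\smallskip\noindent(ii)
The first equality is immediate. With $\psi=\Gamma'/\Gamma$, one has
\[
(\log m)'(\tfrac12)=4\psi(1)-\psi(\tfrac12)-3\psi(\tfrac32)=8\log2-6\neq0.\qedhere
\]
\end{proof}

\subsection{Truncated $\ell_p$ balls}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $n$ be large, and set $\eta:=n^{-1/5}$. Take $L=B_p^n$ with $1/p=\frac12-\eta$. Then $L^\circ=B_q^n$ with $1/q=\frac12+\eta$. We keep the notations $a,b,\eps,\eps'$ of Proposition~\ref{pro:trunc}.

\smallskip\noindent(i)
By Lemma~\ref{lem:lp}, and since $H_n/n=o(\eta)$, there is an absolute constant $\theta>0$ such that
\[
\angle(a,b)\geq|\angle(a,\one)-\angle(b,\one)|\geq\theta\eta
\]
for $n$ large. By Lemma~\ref{lem:conc}, $\eps$ and $\eps'$ are $O\bigl(\sqrt{H_n/n}\bigr)$, hence $o(\eta^2)$. Let $K_n$ be the body given by Proposition~\ref{pro:trunc} for $c=\cos(\theta\eta)$. Then
\[
n\,\phi(K_n)\geq1+\theta^2\eta^2+o(\eta^2),
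\]
and this exceeds $1$ for $n$ large.

\smallskip\noindent(ii)
One has $B_2^n\subset L\subset n^\eta B_2^n$, and $n^\eta\to1$. The mean of the square of a norm over its own unit ball equals $n/(n+2)$. Since $|x|\geq\|x\|_p$ and $|y|\geq n^{-\eta}\|y\|_q$, we get
\[
\E_L|x|^2\geq\frac n{n+2},\qquad\E_{L^\circ}|y|^2\geq n^{-2\eta}\frac n{n+2}.
\]
By \eqref{eq:pyth} and Lemma~\ref{lem:conc}, it follows that $c|a||b|\geq1-o(1)$. Proposition~\ref{pro:trunc}~(i) then gives
\[
\bigl(1-o(1)\bigr)B_2^n\subset K_n\subset n^\eta B_2^n.\qedhere
\]
\end{proof}

\section{Unitarily invariant norms}\label{se:mat}

We turn to case (b). Here concentration comes from the repulsion of singular values. The cube and the cross-polytope are replaced by the unit balls of the operator norm and of the trace norm.

\subsection{Concentration of singular values}
The image under $x\mapsto x^*$ of the Lebesgue measure of $M_n(\R)$ is a constant multiple of the measure $\prod_{i<j}(t_i^2-t_j^2)\,dt$ on $W$ (see for instance \cite{SR84}).

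\begin{lemma}\label{lem:concmat}
Let $n\geq4$. For every invariant body $K\subset M_n(\R)$, one has
\[
\delta(K)^2\leq\frac2{n-3}.
\]
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed in $K$. On the interior of the convex set $K\cap W\subset\R^n$, the law of $t=x^*$ has density proportional to $e^{-\Phi}$, where
\[
\Phi(t)=-\sum_{i<j}\bigl(\log(t_i-t_j)+\log(t_i+t_j)\bigr).
\]
For $h\in\R^n$, one has
\begin{align*}
\langle\Phi''h,h\rangle
&=\sum_{i<j}\left(\frac{(h_i-h_j)^2}{(t_i-t_j)^2}+\frac{(h_i+h_j)^2}{(t_i+t_j)^2}\right)\\
&\underset{(*)}\geq\sum_{i<j}\frac{h_i^2+h_j^2}{t_i^2+t_j^2}
=\sum_ih_i^2\sum_{j\neq i}\frac1{t_i^2+t_j^2}\\
&\underset{(**)}\geq\sum_i\frac{(n-1)^2\,h_i^2}{(n-2)t_i^2+|t|^2},
\end{align*}
where $(*)$ uses $(t_i\pm t_j)^2\leq2(t_i^2+t_j^2)$, and $(**)$ is the inequality between the arithmetic and the harmonic mean. Hence the trace of $(\Phi'')^{-1}$ is at most $2|t|^2/(n-1)$. Applying \eqref{eq:BL} to each coordinate and summing, we get
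\[
\E_K|x^*-a(K)|^2\leq\frac2{n-1}\,\E_K|x|^2.
\]
By \eqref{eq:pyth}, this reads $(n-1)\delta(K)^2\leq2+2\,\delta(K)^2$.
\end{proof}

\subsection{The operator norm and the trace norm}
Denote by $S_\infty^n$ and $S_1^n$ the unit balls in $M_n(\R)$ of the operator norm and of the trace norm. They are polar to each other.

We use the following law of large numbers, due to Kabluchko, Prochno and Th\"ale \cite{KPT20}. Let $\Theta$ and $T$ be independent random variables, uniformly distributed in $[0,\pi/2]$ and $[0,1]$, respectively.
\begin{itemize}
\item[(1)] If $x$ is uniformly distributed in $S_\infty^n$, the empirical distribution of the singular values of $x$ converges weakly, in probability, to the law of $\cos\Theta$.
\item[(2)] If $y$ is uniformly distributed in $S_1^n$, the empirical distribution of the singular values of $ny$ converges weakly, in probability, to the law of $\pi T\cos\Theta$.
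\end{itemize}
The first limit is the law of the absolute value of an arcsine variable. The second is the law of the absolute value of an Ullman variable of parameter $1$, normalized to have mean $1$.

\begin{lemma}\label{lem:anglemat}
For $n$ large, one has $\cos\bigl(a(S_\infty^n),a(S_1^n)\bigr)\leq0.975$.
\end{lemma}

\begin{proof}
Write $a=a(S_\infty^n)$ and $b=a(S_1^n)$.

The singular values in (1) lie in $[0,1]$. Hence
\[
n^{-1}\langle a,\one\rangle\to\frac2\pi,\qquad n^{-1}\,\E_{S_\infty^n}|x|^2\to\frac12.
\]
By \eqref{eq:pyth} and Lemma~\ref{lem:concmat}, we get $\cos^2(a,\one)\to8/\pi^2$.

Next, apply (2) to the bounded functions $\min(t^2,R)$, and let $R\to\infty$. This gives
\[
\liminf_{n\to\infty}\,n\,\E_{S_1^n}|y|^2\geq\E(\pi T\cos\Theta)^2=\frac{\pi^2}6.
\]
One has $\langle b,\one\rangle\leq1$, by the definition of $S_1^n$. Using again \eqref{eq:pyth} and Lemma~\ref{lem:concmat}, we get $\limsup\cos^2(b,\one)\leq6/\pi^2$.

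Since $\angle(a,b)\geq\angle(b,\one)-\angle(a,\one)$, it follows that
\[
\limsup_{n\to\infty}\cos(a,b)\leq\frac{\sqrt{48}+\sqrt{(\pi^2-6)(\pi^2-8)}}{\pi^2}<0.9746.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
By Lemmas~\ref{lem:concmat} and~\ref{lem:anglemat}, for $n$ large we can apply Proposition~\ref{pro:trunc} to $L=S_\infty^n$ and $c=0.975$, with $\eps,\eps'\leq2/\sqrt{n-3}$. The resulting invariant body $K$ is the unit ball of a unitarily invariant norm, and
\[
n^2\phi(K)\geq0.975^{-2}-o(1).
\]
Since $0.975^{-2}>1.051$, the theorem follows.
\end{proof}

\end{document}
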